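\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage[english]{babel}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Claim}[Theorem]{Claim}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A bipartite Bollob\'as--Eldridge--Catlin theorem\\ and Wang's tiling conjecture for large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two bipartite graphs with $n$ vertices on each side \emph{pack} if they have edge-disjoint copies in $K_{n,n}$ that respect the sides. Suppose that their maximum degrees are $\Delta_1\le\Delta_2$. We show that they pack if $(\Delta_1+1)\Delta_2\le n$ and $n$ exceeds an absolute constant, which gives the bipartite analogue of the Bollob\'as--Eldridge--Catlin conjecture for all large graphs. As $\Delta_1\to\infty$, the weaker condition $\Delta_1\Delta_2\le(1-o(1))n\ln\Delta_1$ suffices, and this is optimal up to a factor $2$. It follows that Wang's 1998 conjecture on $K_{s,s}$-factors holds in all but finitely many cases.
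\end{abstract}

\section{Introduction}

An \emph{$(n,n)$-graph} is a simple bipartite graph with a specified first and second side, each of size $n$. Let $G_1$ and $G_2$ be $(n,n)$-graphs, where $G_i$ has sides $A_i$ and $B_i$. They \emph{pack} if there are bijections $A_1\to A_2$ and $B_1\to B_2$ that together send no edge of $G_1$ to an edge of $G_2$.

Throughout, $\Delta_1$ and $\Delta_2$ are integers that bound the maximum degrees of $G_1$ and $G_2$. For ordinary graphs on $n$ vertices, with no sides to respect, Bollob\'as and Eldridge~\cite{BE} and Catlin~\cite{Cat} conjectured that $(\Delta_1+1)(\Delta_2+1)\le n+1$ guarantees a packing. We call this inequality the BEC condition. When one graph is a disjoint union of equal cliques, their statement is the Hajnal--Szemer\'edi theorem~\cite{HSz}. A bipartite counterpart of that theorem was proposed in 1998.

\begin{Conjecture}[Wang~\cite{W98}]\label{conj:wang}
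Let $s\ge2$ and $k\ge1$. Every $(sk,sk)$-graph of minimum degree at least $(s-1)k+1$ contains $k$ vertex-disjoint copies of $K_{s,s}$.
\end{Conjecture}

In other words, the disjoint union of $k$ copies of $K_{s,s}$ should pack with every $(sk,sk)$-graph of maximum degree less than $k$. Wang~\cite{W99} verified this for $k\le4$. Zhao~\cite{Zhao} used the regularity method to prove it when $k$ is sufficiently large in terms of $s$. These results leave infinitely many pairs $(s,k)$ open, among them all large pairs with $s$ and $k$ of comparable size.

Several results apply to more general pairs of $(n,n)$-graphs. Hall's theorem shows that $2\Delta_1\Delta_2\le n$ is sufficient, in parallel with the theorem of Sauer and Spencer~\cite{SS}. Hajnal and Szegedy~\cite{HS} obtained conditions that involve average degrees, and Chakrabarti and Khot~\cite{CKh} gained a logarithmic factor in a range of polynomially large degrees. For large $n$, one may take $\Delta_2$ close to $n/2$ if $\Delta_1=2$~\cite{CzK}, or if $G_1$ has bounded degree and small bandwidth~\cite{BHT}.

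For ordinary packings, Csaba~\cite{Csa} treated a bipartite $G_1$ of bounded degree and large order. Recently, Kim and Liu proved the Bollob\'as--Eldridge--Catlin conjecture asymptotically (see the account in~\cite{Frac}). The case of one bounded degree is also studied in~\cite{LY}, and graphs whose neighbourhoods have small fractional chromatic number in~\cite{Frac}. The packings in these works are not required to respect a bipartition.

We prove that the BEC condition, and indeed a slightly weaker one, is sufficient for all large $(n,n)$-graphs. From here on, $\Delta_1\le\Delta_2$.

\begin{Theorem}\label{th:bec}
There is an absolute constant $n_0$ such that $G_1$ and $G_2$ pack whenever $n\ge n_0$ and $(\Delta_1+1)\Delta_2\le n$.
\end{Theorem}

This is sharp for $\Delta_1=1$, since a perfect matching does not pack with a graph containing $K_{b,b}$ if $2b>n$. For large degrees much more is true.

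\begin{Theorem}\label{th:log}
For every $\eps\in(0,1)$ there is $\Delta_0$ such that $G_1$ and $G_2$ pack whenever $\Delta_1\ge\Delta_0$ and $\Delta_1\Delta_2\le(1-\eps)\,n\ln\Delta_1$.
\end{Theorem}

The factor $1-\eps$ cannot be replaced by $2$; see Proposition~\ref{prop:sharp}. When $G_2$ consists of one complete bipartite graph and isolated vertices, Theorem~\ref{th:log} recovers the bound of Feige and Kogan~\cite{FK} on balanced independent sets. When $G_2$ is a $K_{s,s}$-factor, it gives a version of Chakraborti's balanced colouring theorem~\cite{Cha} with colour classes of equal size.

\begin{Corollary}\label{cor:wang}
Conjecture~\ref{conj:wang} holds whenever $sk$ exceeds an absolute constant.
\end{Corollary}

For the finitely many small values of $s$, the corollary relies on Zhao's result.

\begin{Theorem}[Zhao~\cite{Zhao}]\label{th:zhao}
Fix $s\ge2$, let $k$ be sufficiently large, and put $n=sk$. An $(n,n)$-graph contains $k$ vertex-disjoint copies of $K_{s,s}$ if its minimum degree is at least $n/2+s-1$ for even $k$, or at least $(n+3s)/2-2$ for odd $k$.
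\end{Theorem}

We do not compute the constants, and we do not settle the finitely many remaining cases of Conjecture~\ref{conj:wang}.

Like Hajnal and Szegedy, we place one side at random and the other by Hall's theorem. Here, however, a vertex may have only a small proportion of the positions available, so Hall's condition does not follow from a minimum degree bound. We show instead that any failure of Hall's condition is witnessed by short sequences of vertices, and we estimate the probability of such witnesses.

Section~\ref{sec:prelim} fixes notation and recalls two facts about random bijections. Section~\ref{sec:coun} extracts the witnesses from a supposed counterexample. The probability estimates are in Section~\ref{sec:est}, and Section~\ref{sec:end} combines them to prove the results above.

\section{Notation and preliminaries}\label{sec:prelim}

We take the vertex sets of $G_1$ and $G_2$ to be disjoint, so that the neighbourhood $N(v)$ is unambiguous. A \emph{matching} is a partial bijection between $B_1$ and $B_2$, viewed as a set of disjoint pairs. The letter $\beta$ always denotes a full bijection, and $\beta(w)$ is the partner of $w\in B_1\cup B_2$.

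Given $\beta$, vertices $u\in A_1$ and $x\in A_2$ are \emph{linked} if $\beta(w)\in N(x)$ for some $w\in N(u)$. For $u\in A_i$, let $F(u)$ be the set of vertices of $A_{3-i}$ that are not linked to $u$. For $S\subseteq A_i$, put $F(S)=\bigcup_{u\in S}F(u)$. Thus $\beta$ extends to a packing if and only if the sets $F(u)$, $u\in A_1$, have distinct representatives.

The first tool is a standard form of the lopsided local lemma of Erd\H{o}s and Spencer~\cite{ES}. The bound on the conditional distribution is of the kind used by Haeupler, Saha and Srinivasan~\cite{HSS}.

\begin{Lemma}\label{lem:lll}
Let $\beta$ be uniformly random, and let $\mathcal M$ be a family of nonempty matchings, each with at most $d$ pairs. Suppose that $q\le1/(12d)$ and that every $z\in B_1\cup B_2$ satisfies
\[
\sum_{M\in\mathcal M:\ M\text{ covers }z}\PP(M\subseteq\beta)\le q .
\]
Then the event $\mathcal G$ that $\beta$ contains no member of $\mathcal M$ has positive probability. Moreover, if $\mathcal E$ is determined by the values of $\beta$ on a fixed set $W\subseteq B_i$, then $\PP(\mathcal E\mid\mathcal G)\le e^{8q|W|}\,\PP(\mathcal E)$.
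\end{Lemma}

\begin{proof}
Two matchings \emph{conflict} if their union is not a matching. Lu and Sz\'ekely~\cite{LS} showed that, for any matching $M'$, the probability of $M'\subseteq\beta$ does not increase when we condition on avoiding matchings that do not conflict with $M'$.

Set $x_M=2\PP(M\subseteq\beta)$ for $M\in\mathcal M$, so that $x_M\le1/6$. Conflicting matchings cover a common vertex. Using $1-x\ge e^{-2x}$ for $0\le x\le1/2$, we obtain
\[
\prod_{M\in\mathcal M:\ M\text{ conflicts with }M'}(1-x_M)\ge e^{-8q|M'|}.
\]
For $M'\in\mathcal M$ this is at least $1/2$, so the lopsided local lemma applies. It gives $\PP(\mathcal G)>0$. It also gives that $M\subseteq\beta$ has probability at most $x_M$ conditionally on avoiding any other members of $\mathcal M$.

For an arbitrary $M'$, condition first on avoiding the members that do not conflict with $M'$, and then on avoiding the rest. This yields $\PP(M'\subseteq\beta\mid\mathcal G)\le e^{8q|M'|}\PP(M'\subseteq\beta)$. Finally, $\mathcal E$ is a disjoint union of such events with $|M'|=|W|$.
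\end{proof}

The second tool is Azuma's inequality, applied to the martingale that reveals a random bijection one value at a time.

\begin{Lemma}\label{lem:azuma}
Let $X$ be a function of a uniformly random bijection between two sets of size at most $n$. If exchanging two values of the bijection changes $X$ by at most $c$, then $\PP(X\ge\EE X+t)\le\exp(-t^2/(2c^2n))$ for all $t>0$.
\end{Lemma}

\section{A hypothetical counterexample}\label{sec:coun}

Suppose that $G_1$ and $G_2$ do not pack. The claims in this section then hold for every bijection $\beta$. We will reach a contradiction by finding a bijection for which one of them fails.

\begin{Claim}\label{clm:hall}
There are nonempty sets $S_1\subseteq A_1$ and $S_2\subseteq A_2$ with $|S_1|+|S_2|=n+1$ such that every vertex of $S_1$ is linked to every vertex of $S_2$. For $i=1,2$ we have $|F(S_i)|<|S_i|\le\Delta_1\Delta_2$.
\end{Claim}

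\begin{proof}
Hall's theorem gives $S_1\subseteq A_1$ with $|F(S_1)|<|S_1|$. Let $S_2$ consist of any $n+1-|S_1|$ vertices of $A_2\setminus F(S_1)$. Then $F(S_2)$ avoids $S_1$, so $|F(S_2)|\le n-|S_1|<|S_2|$. The last inequality holds because no vertex is linked to more than $\Delta_1\Delta_2$ others.
\end{proof}

This already proves Theorem~\ref{th:bec} for $\Delta_1\le1$. We treat the remaining cases in two settings.

In the \emph{bounded setting}, $a:=\Delta_1\ge2$ is fixed, $n$ is large in terms of $a$, and
\[
\Delta_2\le\gamma n,\qquad\text{where }\gamma:=\frac1{a+1}.
\]
Here we replace $S_2$ by a set that is specified by boundedly many vertices. The greedy selection is in the spirit of Kleitman and Winston~\cite{KW}.

\begin{Claim}\label{clm:finger}
In the bounded setting, for every $\theta>0$ there is $U\subseteq A_1$ with $|U|\le1/\theta$ such that $T:=A_2\setminus F(U)$ has the following properties: $|T|>\gamma n$, and more than $\max\{\gamma n,\,n-|T|\}$ vertices $u\in A_1$ satisfy $|F(u)\cap T|\le\theta n$.
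\end{Claim}

\begin{proof}
The sets in Claim~\ref{clm:hall} have size at most $a\gamma n=(1-\gamma)n$, so both have size greater than $\gamma n$. Start with $U=\emptyset$, and repeatedly add a vertex of $S_1$ that increases $|F(U)|$ by more than $\theta n$. This stops after at most $1/\theta$ additions. At that point $|F(u)\cap T|\le\theta n$ for every $u\in S_1$. Also $T\supseteq S_2$, which gives $|T|>\gamma n$ and $|S_1|>n-|T|$.
\end{proof}

In the \emph{logarithmic setting}, $\eps\in(0,1)$ is fixed, $\Delta:=\Delta_1$ is large in terms of $\eps$, and $\Delta_1\Delta_2\le(1-\eps)n\ln\Delta$. Terms $o(1)$ in this setting tend to zero as $\Delta\to\infty$, uniformly in $n$ and $\Delta_2$. Define
\[
\eta:=\Delta^{\eps/2-1},\qquad K_i:=\frac{\eta n}{\Delta_{3-i}}\quad(i=1,2).
\]
We have $\Delta^2\le n\ln\Delta$, and hence $\Delta\le n$ and $\Delta^2\le n\ln n$. Consequently
\begin{equation}\label{eq:K}
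K_2\ge K_1\ge\frac{\Delta^{\eps/2}}{\ln\Delta}
\qquad\text{and}\qquad
K_2=\frac{n}{\Delta^{2-\eps/2}}\ge\frac{n^{\eps/4}}{\ln n}.
\end{equation}

Consider a sequence $(u_1,\dots,u_m)$ of vertices of $A_i$, with repetitions allowed. It is \emph{scattered} if each $u_j$ has at most $n/(10\Delta_{3-i})$ neighbours in $N(u_1)\cup\dots\cup N(u_{j-1})$. This property does not depend on $\beta$. The sequence is \emph{poor} if
\[
|F(\{u_1,\dots,u_m\})|\le n/2\qquad\text{and}\qquad|F(\{u_1,\dots,u_m\})|<m\eta n/2 .
\]
A single poor sequence would be too weak a witness for our estimates. The next claim supplies many of them.

\begin{Claim}\label{clm:many}
In the logarithmic setting, one of the following holds for some $i\in\{1,2\}$.
\begin{enumerate}
\item[(a)] Some $u\in A_i$ has $|F(u)|<\eta n$.
\item[(b)] For some integer $1\le m\le2/\eta$, there are at least $(\eta n/2)^m$ poor scattered sequences of length $m$ in $A_i$.
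\end{enumerate}
\end{Claim}

\begin{proof}
Let $S_i$ be the smaller of the sets in Claim~\ref{clm:hall}, and put $s=|S_i|$. Then $|F(S_i)|\le s-1\le n/2$. If $s\le\eta n$, then (a) holds. Otherwise, let
\[
m:=\left\lceil\frac{2s}{\eta n}\right\rceil\le\frac{n+1}{\eta n}+1\le\frac2\eta .
\]
Every sequence of length $m$ in $S_i$ is poor, so it remains to count the scattered ones.

Suppose that $u_1,\dots,u_{j-1}$ have been chosen, where $j\le m$. At most $(m-1)\Delta_i^2$ edges meet the union of their neighbourhoods. The number of vertices that are ruled out as $u_j$ is therefore at most
\[
(m-1)\Delta_i^2\cdot\frac{10\Delta_{3-i}}{n}
\le\frac{2s}{\eta n}\cdot10\Delta_2\ln\Delta
=\frac{20s\ln\Delta}{K_1}\le\frac s2,
\]
by~\eqref{eq:K}. Hence $S_i$ contains at least $(s/2)^m\ge(\eta n/2)^m$ scattered sequences.
\end{proof}

\section{The main estimates}\label{sec:est}

From now on $\beta$ is uniformly random. In both settings we study the same process, which records how a vertex loses positions as its neighbours are placed.

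Fix $u\in A_i$ and $W\subseteq B_i$, and condition on the values of $\beta$ on $W$. Then fix a set $T\subseteq A_{3-i}$ in which no vertex is adjacent to $\beta(w)$ for any $w\in W\cap N(u)$. Let $w_1,\dots,w_r$ be the neighbours of $u$ outside $W$, and reveal their partners in order. Let $Z_j$ be the number of vertices of $T$ that are adjacent to none of $\beta(w_1),\dots,\beta(w_j)$. Thus $Z_0=|T|$ and $Z_r=|F(u)\cap T|$.

Each $\beta(w_j)$ is uniform among at least $n-|W|-\Delta_i$ vertices, and all degrees in $G_{3-i}$ are at most $\Delta_{3-i}$. Writing $p:=\Delta_{3-i}/(n-|W|-\Delta_i)$, we therefore have
\begin{equation}\label{eq:step}
0\le Z_{j-1}-Z_j\le\Delta_{3-i},
\qquad
\EE\big[Z_{j-1}-Z_j\mid\beta(w_1),\dots,\beta(w_{j-1})\big]\le pZ_{j-1}.
\end{equation}

The next claim explains the factor $\Delta_1+1$ in Theorem~\ref{th:bec}. A set of density $\tau$ cannot be exhausted before step $\tau/\gamma$, and each step from then on exhausts it with probability at most about $\gamma$. These probabilities add up to about $(a+1)\gamma-\tau=1-\tau$, which is just what Hall's condition allows. We need a strict and robust form of this bound.

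\begin{Claim}\label{clm:bounded}
In the bounded setting there is $\delta=\delta(a)>0$ with the following property. Suppose that $i=1$, $|W|\le a\delta^{-a-1}$ and $|T|=\tau n$ with $\tau\ge\gamma$. Then
\[
\PP\big(Z_r\le\delta^{a+1}n\big)\le\max\{0,\ 1-\tau-\gamma^2/3\}.
\]
\end{Claim}

\begin{proof}
We take $\delta<\gamma$ small in terms of $a$, and $n$ large in terms of $a$ and $\delta$. Implicit constants depend only on $a$. We may assume that $r=a$, since revealing further values of $\beta$ preserves~\eqref{eq:step} and can only decrease the final count. Write $P$ for the probability to be bounded.

Call step $j$ \emph{sweeping} if $Z_{j-1}>0$ and $Z_j\le\delta Z_{j-1}$. By~\eqref{eq:step} and Markov's inequality, whatever happened earlier, a step is sweeping with probability at most $p/(1-\delta)\le\gamma+\delta=:p'$.

Suppose that $Z_a\le\delta^{a+1}n$, and let $j$ be the least index with $Z_j\le\delta^{j+1}n$. Then $j\ge1$ and step $j$ is sweeping. Moreover $j\gamma\ge\tau-\delta$, since each step removes at most $\gamma n$ vertices.

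Let $\ell$ be the number of indices $j\in\{1,\dots,a\}$ with $j\gamma\ge\tau-\delta$. If $\ell=0$, then $P=0$. Otherwise the least such index is $a+1-\ell$, and so
\begin{equation}\label{eq:ell}
\ell\gamma\le1-\tau+\delta\qquad\text{and}\qquad P\le1-(1-p')^\ell .
\end{equation}
We distinguish three cases.

\begin{enumerate}
\item \emph{$\ell\ge2$.} Then $P\le\ell p'-(p')^2\le1-\tau-\gamma^2+O(\delta)$.

\item \emph{$\ell=1$ and $\tau\le1-\gamma-\gamma^2/2$.} Then $P\le p'\le1-\tau-\gamma^2/2+\delta$.

\item \emph{$\ell=1$ and $\tau>1-\gamma-\gamma^2/2$.} Steps $2,\dots,a$ remove at most $(1-2\gamma)n$ vertices in total. So $Z_a\le\delta^{a+1}n$ forces
\[
Z_0-Z_1\ge(\gamma-\gamma^2/2-\delta)n .
\]
By~\eqref{eq:step} and~\eqref{eq:ell}, the left side has expectation at most $(\gamma(1-\gamma)+O(\delta))n$. The displayed inequality thus holds with probability at most
\[
\frac{1-\gamma}{1-\gamma/2}+O(\delta)\le1-\frac\gamma2+O(\delta).
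\]
In addition, step $a$ must be sweeping, and this is a later step because $a\ge2$. Hence
\[
P\le\gamma-\gamma^2/2+O(\delta)\le1-\tau-\gamma^2/2+O(\delta).
\]
\end{enumerate}

For small enough $\delta$, each case gives $P\le1-\tau-\gamma^2/3$.
\end{proof}

In the logarithmic setting, a step removes only a small proportion of what remains, so we follow the logarithm of $Z_j$.

\begin{Claim}\label{clm:tail}
In the logarithmic setting, if $|W|\le2\Delta_2/\eta$ and $|T|\ge n/3$, then $\PP(Z_r<\eta n)\le e^{-K_i}$.
\end{Claim}

\begin{proof}
Write $K=K_i$ and $\lambda=\eps/4$. Since $|W|+\Delta_i\le3n/K_1=o(n)$, we have
\[
rp\le(1+o(1))\Delta_1\Delta_2/n\le(1-\eps+o(1))\ln\Delta .
\]
Put $\xi_j=(Z_{j-1}-Z_j)/Z_{j-1}$ if $Z_{j-1}\ge\eta n$, and $\xi_j=0$ otherwise. By~\eqref{eq:step}, we have $0\le K\xi_j\le1$, and the conditional expectation of $\xi_j$ is at most $p$. By convexity, the conditional expectation of $e^{\lambda K\xi_j}$ is at most $1+(e^\lambda-1)Kp\le e^{\lambda(1+\lambda)Kp}$. Therefore
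\[
\EE\exp\Big(\lambda K\sum_{j=1}^r\xi_j\Big)
\le\exp\big(\lambda K(1-3\eps/4+o(1))\ln\Delta\big).
\]

If $Z_r<\eta n$, then $\prod_j(1-\xi_j)<3\eta$. As $-\ln(1-\xi_j)\le\xi_j/(1-1/K)$, this implies
\[
\sum_{j=1}^r\xi_j\ge\Big(1-\frac1K\Big)\ln\frac1{3\eta}=(1-\eps/2-o(1))\ln\Delta .
\]
By Markov's inequality, the probability of this is at most $\exp(-\lambda K(\eps/4-o(1))\ln\Delta)$. For large $\Delta$ this is at most $e^{-K}$.
\end{proof}

\begin{Claim}\label{clm:poor}
In the logarithmic setting, a fixed scattered sequence of length $m\le2/\eta$ in $A_i$ is poor with probability at most $(2e^{-K_i/2})^m$.
\end{Claim}

\begin{proof}
Let the sequence be $(u_1,\dots,u_m)$. In round $j$ we reveal the values of $\beta$ on $N(u_j)$, which determines $F_j:=F(\{u_1,\dots,u_j\})$. Put $F_0=\emptyset$. Say that round $j$ \emph{fails} if $|F_{j-1}|\le n/2$ and $|F_j\setminus F_{j-1}|<\eta n$.

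Condition on the earlier rounds, and suppose that $|F_{j-1}|\le n/2$. Let $W=N(u_1)\cup\dots\cup N(u_{j-1})$, so that $|W|\le2\Delta_2/\eta$. Obtain $T$ from $A_{3-i}\setminus F_{j-1}$ by deleting the neighbours of $\beta(w)$ for all $w\in W\cap N(u_j)$. Since the sequence is scattered, $|T|\ge n/2-n/10\ge n/3$. By Claim~\ref{clm:tail}, round $j$ fails with conditional probability at most $e^{-K_i}$.

If the sequence is poor, then more than $m/2$ rounds fail. The claim follows by summing over the at most $2^m$ possible sets of failing rounds.
\end{proof}

\section{Completing the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{th:log}]
Suppose that $G_1$ and $G_2$ form a counterexample in the logarithmic setting. We find a bijection for which neither alternative of Claim~\ref{clm:many} holds.

Since $n$ may be arbitrarily large compared with $\Delta$, we first apply the local lemma to exclude alternative (a) for $i=1$. For each $u\in A_1$, put into $\mathcal M$ every injection $N(u)\to B_2$ that makes $|F(u)|<\eta n$. These are nonempty matchings with at most $\Delta$ pairs. We check the hypothesis of Lemma~\ref{lem:lll} with $q:=\Delta e^{-K_1}$, which is at most $1/(12\Delta)$ by~\eqref{eq:K}.

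A vertex $z\in B_1$ lies in at most $\Delta$ of the sets $N(u)$. Each contributes at most $e^{-K_1}$ to the sum for $z$, by Claim~\ref{clm:tail} with $W=\emptyset$ and $T=A_2$. For $z\in B_2$, the sum is at most
\[
\sum_{u\in A_1}\sum_{w\in N(u)}\frac1n\,\PP\big(|F(u)|<\eta n\mid\beta(w)=z\big)\le\Delta e^{-K_1},
\]
by Claim~\ref{clm:tail} with $W=\{w\}$ and $T=A_2\setminus N(z)$. So we may condition on the event $\mathcal G$ that $|F(u)|\ge\eta n$ for every $u\in A_1$.

We have $\Delta_i/K_i=\Delta_1\Delta_2/(\eta n)\le\Delta\ln\Delta$, and therefore $8q\Delta_i\le K_i/4$ for $i=1,2$. Thus, if an event is determined by $\beta$ on the neighbourhoods of $m$ given vertices of $A_i$, conditioning on $\mathcal G$ multiplies its probability by at most $e^{mK_i/4}$.

By Claim~\ref{clm:tail} and~\eqref{eq:K}, alternative (a) for $i=2$ now has conditional probability at most $ne^{-3K_2/4}=o(1)$. By Claim~\ref{clm:poor}, the conditional expected number of poor scattered sequences of length $m\le2/\eta$ in $A_i$ is at most $(2ne^{-K_i/4})^m$. Markov's inequality bounds the conditional probability of alternative (b) by
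\[
\sum_{i=1}^2\sum_{m\ge1}\left(\frac{4e^{-K_i/4}}{\eta}\right)^m=o(1).
\]
Some bijection therefore avoids both alternatives, contrary to Claim~\ref{clm:many}.
\end{proof}

For the next two proofs, let $\Delta_0\ge8$ be a constant supplied by Theorem~\ref{th:log} for $\eps=1/2$. Since $\ln 8>2$, that theorem gives a packing whenever $\Delta_1\ge\Delta_0$ and $\Delta_1\Delta_2\le n$.

\begin{proof}[Proof of Theorem~\ref{th:bec}]
Only the finitely many values $2\le\Delta_1<\Delta_0$ remain. It is thus enough to rule out a counterexample in the bounded setting. Take $\delta$ from Claim~\ref{clm:bounded}, and put $\theta=\delta^{a+1}$.

Fix $U\subseteq A_1$ with $|U|\le1/\theta$, and condition on the values of $\beta$ on $W:=\bigcup_{u\in U}N(u)$. This determines $T=A_2\setminus F(U)$. Suppose that $|T|=\tau n$ with $\tau>\gamma$, and let $X$ count the vertices $u\in A_1$ with $|F(u)\cap T|\le\theta n$.

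At most $a^2/\theta$ vertices have a neighbour in $W$. Claim~\ref{clm:bounded} applies to all the others, so
\[
\EE X\le\max\{0,1-\tau-\gamma^2/3\}\,n+a^2/\theta
\le\max\{\gamma,1-\tau\}\,n-\gamma^2n/4 .
\]
Exchanging two values of $\beta$ on $B_1\setminus W$ changes $X$ by at most $2a$. By Lemma~\ref{lem:azuma},
\[
\PP\big(X>\max\{\gamma n,\,n-|T|\}\big)\le\exp\left(-\frac{\gamma^4n}{128a^2}\right).
\]
There are at most $(n+1)^{1/\theta}$ choices of $U$. For large $n$, some bijection therefore admits no set $U$ as in Claim~\ref{clm:finger}, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wang}]
Let $n=sk$ be large. We must pack $k$ disjoint copies of $K_{s,s}$ with the bipartite complement of the given graph, which has maximum degree at most $k-1$.

If $k-1\le s$, apply Theorem~\ref{th:bec} with $\Delta_1=k-1$ and $\Delta_2=s$. If $\Delta_0\le s<k-1$, apply Theorem~\ref{th:log} with $\Delta_1=s$ and $\Delta_2=k-1$. Otherwise $s<\Delta_0$, and so $k$ is large in terms of $s$. Then $(s-1)k+1$ is at least both of the degree bounds in Theorem~\ref{th:zhao}, with equality when $s=2$, and that theorem applies.
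\end{proof}

Finally, the usual first moment bound for balanced independent sets (compare~\cite{FK}) shows that Theorem~\ref{th:log} is within a factor $2+o(1)$ of optimal throughout its range.

\begin{Proposition}\label{prop:sharp}
If $4\le\Delta_1\le\Delta_2\le n$ and $\Delta_1\Delta_2\ge2n\ln\Delta_1$, then there are $(n,n)$-graphs of maximum degrees at most $\Delta_1$ and $\Delta_2$ that do not pack.
\end{Proposition}

\begin{proof}
Write $b=\Delta_2$. Let $G_2$ consist of $K_{b,b}$ and isolated vertices, and let $G_1$ be the union of $\Delta_1$ independent uniformly random perfect matchings of $K_{n,n}$. A packing requires two $b$-sets, one on each side of $G_1$, with no edge between them. The expected number of such pairs is at most
\[
\binom nb^2\Big(1-\frac bn\Big)^{b\Delta_1}
\le\left(\frac{en}{b}\right)^{2b}\Delta_1^{-2b}
\le\left(\frac{e}{2\ln\Delta_1}\right)^{2b}<1 .
\]
So some outcome for $G_1$ does not pack with $G_2$.
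\end{proof}

\end{document}
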